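\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Critical blow up via Hilbert's inequality]
{A short proof of blow up for critical wave equations via Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that solutions of $\partial_t^2u-\Delta u=|u|^p$ with
nontrivial, nonnegative, compactly supported data blow up when $p$ is the
Strauss exponent. The equation is tested against the time translates of one
elementary free wave, and Hilbert's inequality turns the result into
$Y^p\le CL\,dY/dL$. No special functions, logarithmic estimates or iteration
are needed. The same argument covers every dimension $n\ge2$ and the
subcritical powers, and it gives the known exponential bound on the critical
lifespan.
\end{abstract}
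\maketitle

\section{Introduction}

For $n\ge2$ and $p>1$, consider the Cauchy problem
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\partial_t^2u-\Delta u=|u|^p & \text{in } {\bf R}^n\times(0,T),\\[2pt]
u(x,0)=u_0(x),\quad u_t(x,0)=u_1(x) & \text{in } {\bf R}^n.
\end{array}
\right.
\end{equation}
The data $(u_0,u_1)\in H^1({\bf R}^n)\times L^2({\bf R}^n)$ vanish outside a
ball $|x|\le R$, where $R>0$, and the equation is understood in the sense of
distributions. The Strauss exponent $p_c(n)$ is the positive solution of
\[
(n-1)p^2-(n+1)p=2 .
\]

Strauss \cite{St} predicted that $p_c(n)$ separates blow up from global
existence for small data. For $p\ne p_c(n)$ this is due to John \cite{J} when
$n=3$, to Glassey \cite{G1,G2} when $n=2$, and to Sideris \cite{Si} and
Georgiev, Lindblad and Sogge \cite{GLS} when $n\ge4$. Blow up at $p=p_c(n)$
was proved by Schaeffer \cite{Sc} for $n=2,3$, and independently by Yordanov
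and Zhang \cite{YZ} and Zhou \cite{Z} for $n\ge4$.

The critical case in high dimensions has since been revisited several times.
The proofs known to us first obtain a lower bound for the $L^p$ norm of $u$,
which suffices when $p<p_c(n)$, and then gain a logarithm by a second
argument. In \cite{YZ} the gain comes from the Radon transform and the maximal
function, and a critical lemma on second order differential inequalities ends
the proof. Takamura and Wakasa \cite{TW} iterated this argument to estimate
the lifespan. Zhou \cite{Z} and Zhou and Han \cite{ZH} use a hypergeometric
test function instead, while Wakasa and Yordanov \cite{WY} combine integrals
of exponential eigenfunctions with an iteration. The simplest proof we know is
that of Ikeda, Sobajima and Wakasa \cite{ISW}. It needs the preliminary lower
bound, the asymptotics of hypergeometric solutions at the light cone, a
logarithmically divergent integral, and a lemma on differential inequalities
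which combines these. Recent work on perturbed equations \cite{LT,ITW} relies
on test functions with the same asymptotics. For $n=2,3$ one can also argue
pointwise; see \cite{T}.

The purpose of this note is to prove the following theorem with a single
application of the test function identity. The case $p=p_c(n)$ is the main
theorem of \cite{YZ}.

\begin{theorem}\label{main}
Let $n\ge2$ and $1<p\le p_c(n)$. Assume that $u_0,u_1\ge0$ and
$(u_0,u_1)\ne(0,0)$. If
$(u,u_t)\in C([0,T),H^1({\bf R}^n)\times L^2({\bf R}^n))$ solves \eqref{pde}
and is supported in
\[
K=\{(x,t):\ t\ge0,\ |x|\le t+R\},
\]
then $T<\infty$.
\end{theorem}

The proof occupies Section 2 and is self-contained. We test the equation
against the free wave $((t+R+a)^2-|x|^2)^{-(n-1)/2}$, cut off at time $L$.
This test function is taken from \cite[Section 2]{ISW}, where $a$ is fixed,
the nonlinear term is discarded, and the subcritical case results. Our
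observation is that it settles the critical case too, if one keeps the
nonlinear term and takes the $L^p$ norm with respect to $a$. The error caused
by the cutoff is controlled by the kernel $1/(a+\rho)$, where $\rho=t+R-|x|$,
so Hilbert's inequality handles all $a\in[R,L]$ at once and without loss.

Three other ideas have close precedents. Hilbert's inequality plays the part
that the $L^p$ bound for a one-dimensional averaging operator plays in
\cite{YZ}. Integrating over a scale parameter to reach a first order
differential inequality is a device of Ikeda and Sobajima \cite{IS}, also used
in \cite{ISW}. An inequality between the integrals of $|u|^p$ at two time
scales, similar to Lemma \ref{key}, is iterated by Chen \cite{C} with the
choice $a=L^{1/p}$ to treat subcritical strongly damped waves.

\section{Proof of Theorem \ref{main}}

We divide the argument into four steps. We may suppose that $T>2R$. Put
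\[
m=\frac{n-1}{2},\qquad \rho=t+R-|x|,
\]
so that $\rho\ge0$ on $K$. Double integrals are taken over $K$, and $C$
denotes positive constants depending only on $n$ and $p$.

\medskip
{\bf Step 1.}
\medskip

We recall Hilbert's inequality \cite[Chapter IX]{HLP} and its classical proof.

\begin{lemma}\label{hilbert}
If $f\ge0$ is measurable on $(0,\infty)$, then
\[
\int_0^\infty\Big(\int_0^\infty\frac{f(\rho)}{a+\rho}\,d\rho\Big)^p da
\le C\int_0^\infty f(\rho)^p\,d\rho .
\]
\end{lemma}

\begin{proof}
The inner integral equals $\int_0^\infty f(as)(1+s)^{-1}ds$. By Minkowski's
inequality, its norm in $L^p(da)$ is at most
$\|f\|_p\int_0^\infty s^{-1/p}(1+s)^{-1}ds$. The last integral converges
because $1<p<\infty$.
\end{proof}

\medskip
{\bf Step 2.}
\medskip

Next we set up the test functions. For $a\ge R$ let
\[
\psi_a=Q^{-m},\qquad Q=(t+R+a)^2-|x|^2=(a+\rho)(t+R+a+|x|).
\]
This function is smooth and positive near $K$. It solves the free wave
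equation, since
\[
(\partial_t^2-\Delta)Q^{-m}=\big[4m(m+1)-2m(n+1)\big]Q^{-m-1}=0 .
\]
The two expressions for $Q$ show that, on $K$,
\begin{equation}\label{psi}
0<-\partial_t\psi_a\le\frac{2m\,\psi_a}{a+\rho},\qquad
\psi_a\le(at)^{-m},\qquad
\psi_a\ge(3a)^{-2m}\ \text{ if } t\le a .
\end{equation}

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1/2]$
and $\chi=0$ on $[1,\infty)$. Let $\eta=\chi^k$, where $k$ is an integer with
$k-2\ge k/p$. Then
\begin{equation}\label{eta}
|\eta'|+|\eta''|\le C\chi^{k-2}\le C\eta^{1/p}.
\end{equation}

For $R\le a<T$ define
\begin{align*}
D(a)&=\int_{|x|\le R}\big[u_1(x)\psi_a(x,0)-u_0(x)\partial_t\psi_a(x,0)\big]\,dx,\\
E(a)&=\iint |u|^p\,\eta(t/a)\,dx\,dt,\\
G(a)&=a^mD(a)+a^{-m}E(a).
\end{align*}
Since $p\le2$ for $n\ge4$ and $p<3$ for $n=3$, the support condition and the
Sobolev embedding give $u\in C([0,T),L^p({\bf R}^n))$. Thus $G$ is finite and
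continuous. By \eqref{psi} and the hypothesis on the data, $D(a)>0$, and hence
$G(a)>0$.

\medskip
{\bf Step 3.}
\medskip

The equation enters only through the next lemma.

\begin{lemma}\label{key}
If $R\le a\le L<T$, then
\begin{equation}\label{G}
G(a)\le CL^{-m-1}\iint\frac{|u|\,\eta(t/L)^{1/p}}{a+\rho}\,dx\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi=\eta(t/L)\psi_a$ is smooth near $K$, which contains the
support of $u$, and it vanishes for $t\ge L$. We may therefore test
\eqref{pde} against it, and obtain
\begin{equation}\label{weak}
D(a)+\iint|u|^p\,\Psi\,dx\,dt=\iint u\,(\partial_t^2-\Delta)\Psi\,dx\,dt .
\end{equation}
Because $\eta(t/L)\ge\eta(t/a)$ and $\eta(t/a)=0$ for $t\ge a$, the last bound
in \eqref{psi} gives $\Psi\ge(3a)^{-2m}\eta(t/a)$. So the left side of
\eqref{weak} is at least
\[
D(a)+(3a)^{-2m}E(a)\ge3^{-2m}a^{-m}G(a).
\]
On the right side,
\[
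(\partial_t^2-\Delta)\Psi
=2L^{-1}\eta'(t/L)\,\partial_t\psi_a+L^{-2}\eta''(t/L)\,\psi_a .
\]
This vanishes unless $L/2\le t\le L$, and for such $t$ we have
$a+\rho\le3L$. Hence \eqref{eta} and the first two bounds in \eqref{psi} give
\[
|(\partial_t^2-\Delta)\Psi|
\le C\,\frac{\eta(t/L)^{1/p}\,\psi_a}{L(a+\rho)}
\le Ca^{-m}L^{-m-1}\,\frac{\eta(t/L)^{1/p}}{a+\rho}.
\]
Multiplying \eqref{weak} by $a^m$ now yields \eqref{G}.
\end{proof}

\medskip
{\bf Step 4.}
\medskip

It remains to take the $L^p$ norm of \eqref{G} in $a$. For $R<L<T$ let
\[
Y(L)=\int_R^LG(a)^p\,da>0 .
\]
In polar coordinates, the double integral in \eqref{G} equals
$\int_0^\infty f(\rho)(a+\rho)^{-1}d\rho$, where
\[
f(\rho)=\int_0^L\int_{|x|=t+R-\rho}|u|\,\eta(t/L)^{1/p}\,dS_x\,dt
\]
does not depend on $a$. (A sphere of negative radius is empty.) These spheres
have radius at most $2L$, so the total mass of $dS_x\,dt$ is at most $CL^n$.
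Applying H\"older's inequality for each $\rho$ and then integrating, we get
\[
\int_0^\infty f(\rho)^p\,d\rho\le CL^{n(p-1)}E(L).
\]
Together with Lemmas \ref{key} and \ref{hilbert}, this gives
\begin{equation}\label{Y}
Y(L)\le CL^{-(m+1)p+n(p-1)}E(L)\le CL^{mp-m-1}G(L),
\end{equation}
where we used $E(L)\le L^mG(L)$ and $n=2m+1$. Since $G^p=Y'$, the $p$-th power
of \eqref{Y} reads
\[
Y(L)^p\le CL^{\kappa}\,Y'(L),\qquad
\kappa=\frac{(n-1)p^2-(n+1)p}{2}.
\]
Dividing by $L^\kappa Y^p$ and integrating, we find
\begin{equation}\label{end}
\int_{2R}^T\frac{dL}{L^{\kappa}}
\le C\int_{Y(2R)}^\infty\frac{dy}{y^p}
=\frac{C}{p-1}\,Y(2R)^{1-p}<\infty .
\end{equation}
The hypothesis $p\le p_c(n)$ says exactly that $\kappa\le1$. Therefore
$T<\infty$. \qed

\medskip
{\bf Remark.} Replace the data by $(\varepsilon u_0,\varepsilon u_1)$, where
$0<\varepsilon\le1$. Since $G(a)\ge a^mD(a)$ and $D$ is linear in the data, we
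have $Y(2R)\ge c\,\varepsilon^p$ with $c>0$ independent of $\varepsilon$. For
$p=p_c(n)$, inequality \eqref{end} then gives
\[
T\le2R\exp\big(A\varepsilon^{-p(p-1)}\big)
\]
with $A$ independent of $\varepsilon$. This is the lifespan estimate of
\cite{TW} and \cite{ZH}.

\end{document}
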